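# Short proofs of the Lev–Tselishchev theorems on unconditional Schauder frames in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that $L^p(\Omega)$, $p\neq2$, has no unconditional Schauder frame of exponentials. The proof tests the expansion on disjoint translates of one set. A single argument covers $p<2$, $p>2$ and every $\Omega\subset\mathbb R^d$ of positive finite measure, and it extends to complex frequencies. We also give an explicit unconditional Schauder frame of $\pm1$-valued functions.

## 1. Introduction

An *unconditional Schauder frame* of a Banach space $X$ is a sequence of pairs $(u_n,u_n^*)\in X\times X^*$ such that
$$f=\sum_n u_n^*(f)\,u_n\qquad\text{for every } f\in X,$$
with unconditional convergence. Throughout, $\Omega\subset\mathbb R^d$ is a measurable set with $0<|\Omega|<\infty$, and $1/p+1/q=1$. A sequence is *seminormalized* if its norms are bounded above and away from zero.

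Gaposhkin [5] proved that $L^p(\Omega)$, $p\ne2$, has no seminormalized unconditional basis of uniformly bounded functions. In particular it has no unconditional basis of exponentials. Lev and Tselishchev showed that the second statement extends to frames, while the first does not.

**Theorem 1.** *Let $1\le p<\infty$, $p\ne2$. Then $L^p(\Omega)$ has no unconditional Schauder frame $(u_n,u_n^*)$ with $u_n(x)=e^{2\pi i\lambda_n\cdot x}$, $\lambda_n\in\mathbb R^d$.*

**Theorem 2.** *Let $1<p<\infty$. Then $L^p(\Omega)$ has an unconditional Schauder frame $(g_n,g_n^*)$ with $|g_n|=1$ a.e. The $g_n$ can be chosen $\pm1$-valued. Alternatively, they can be chosen to be restrictions of smooth unimodular functions on $\mathbb R^d$.*

They also proved the following supplement.

**Theorem 3.** *For $1<p\le2$, the $g_n^*$ in Theorem 2 can be chosen seminormalized. For $p>2$, no unconditional Schauder frame $(g_n,g_n^*)$ of $L^p(\Omega)$ has $(g_n)$ uniformly bounded and both $(g_n)$ and $(g_n^*)$ seminormalized.*

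### Previous proofs

Theorem 1 was obtained in pieces.

- The case $1<p<2$ is [7, Theorem 1.2]. The proof groups the frequencies into small cubes and estimates the resulting blocks by cotype. It then derives a Bessel-type inequality from a smooth cutoff and Plancherel's theorem.
- The case $p>2$, for $\Omega$ with nonempty interior, is also in [7, Theorem 1.2]. It has a separate proof, based on the dual frame and a sampling inequality for band-limited functions.
- The case $p>2$ for general $\Omega$ was left open in [7] and settled in [8] in October 2026. That proof establishes stability under perturbation of the frequencies and transfers the problem to the torus. It then constructs an extension operator and applies cotype and Dirichlet kernel estimates to its adjoint.
- For $p=1$ there are no unconditional Schauder frames at all; see [2, Section 4.3].

Theorems 2 and 3 are [7, Theorems 1.1 and 1.3]. Their existence statements are proved there by building an approximate frame in the sense of [4] and inverting its frame operator. Theorem 3 also uses a correction theorem from [2].

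### What is new

The main contribution is the proof of Theorem 1 in Section 2, which replaces all four arguments above by one. It uses only the uniform boundedness principle, continuity of translation in $L^1$, and the fourth moment of a random sign sum. The frequencies are never grouped, counted or moved, and no Fourier analysis is needed. The same proof gives Theorem 1 for complex frequencies, which [7] and [8] do not cover.

In Section 3 we simplify the construction of [7] for Theorem 2. We take its building blocks in pairs whose errors cancel exactly, so that the $\pm1$-valued frame and its functionals are given by one formula. Section 4 uses the same cancellation to prove the first half of Theorem 3 without the correction theorem.

Two short steps are taken from [7] and included for completeness: the smoothing in Theorem 2 and the second half of Theorem 3.

## 2. There are no frames of exponentials

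Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform random signs. We use the following classical inequality, which goes back to Khintchine and Orlicz [9]. For $v_1,\dots,v_N\in\ell^1$,
$$\frac1{\sqrt{3N}}\sum_{j=1}^N\|v_j\|_{\ell^1}\le\mathbb E\Big\|\sum_{j=1}^N\varepsilon_jv_j\Big\|_{\ell^1}.\tag{1}$$
It suffices to check this in each coordinate. Let $Z=\sum_j\varepsilon_ja_j$ with $a_j\in\mathbb C$, and let $\sigma^2=\sum_j|a_j|^2$. Expanding gives $\mathbb E|Z|^2=\sigma^2$ and $\mathbb E|Z|^4\le3\sigma^4$. Hölder's inequality gives $\sigma^6\le(\mathbb E|Z|)^2\,\mathbb E|Z|^4$. Hence $\mathbb E|Z|\ge\sigma/\sqrt3\ge(3N)^{-1/2}\sum_j|a_j|$.

**Proof of Theorem 1.** Suppose that such a frame exists. For $f\in L^p(\Omega)$ and $g\in L^q(\Omega)$, consider the sequence
$$B(f,g)=\Big(u_n^*(f)\int_\Omega u_ng\Big)_{n}.$$
The series of its entries converges unconditionally, hence absolutely, to $\int_\Omega fg$. So $B$ is a bilinear map into $\ell^1$. Apply the uniform boundedness principle to its finite truncations, in each variable in turn. This gives a constant $K$ with
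$$\Big|\int_\Omega fg\Big|\le\|B(f,g)\|_{\ell^1}\le K\|f\|_p\|g\|_q.\tag{2}$$

*Step 1: disjoint translates.* Fix $N$. By continuity of translation in $L^1$, the set $\bigcap_{j=1}^N(\Omega-jt)$ has positive measure for some small $t\in\mathbb R^d\setminus\{0\}$. Let $A$ be a subset of it with positive measure and diameter less than $|t|$. The sets $A+t,\dots,A+Nt$ are disjoint and lie in $\Omega$. Denote their indicators by $\chi_1,\dots,\chi_N$, and put
$$m_{ij}=\|B(\chi_i,\chi_j)\|_{\ell^1}.$$

*Step 2: every $m_{ij}$ is at least $|A|$.* Since $u_n$ is an exponential,
$$\int_\Omega u_n\chi_j=u_n(t)^j\int_Au_n.\tag{3}$$
The modulus of this number does not depend on $j$. Hence $m_{ij}=m_{ii}$, and $m_{ii}\ge|A|$ by (2).

*Step 3: random signs.* Let $s=\sum_{j=1}^N\varepsilon_j\chi_j$. Then $|s|$ is the indicator of a set of measure $N|A|$. By (1) and (2), every column and every row of the matrix $(m_{ij})$ satisfies, respectively,
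$$\begin{aligned}
\frac1{\sqrt{3N}}\sum_{i=1}^N m_{ij}&\le\mathbb E\|B(s,\chi_j)\|_{\ell^1}\le KN^{1/p}|A|,\\
\frac1{\sqrt{3N}}\sum_{j=1}^N m_{ij}&\le\mathbb E\|B(\chi_i,s)\|_{\ell^1}\le KN^{1/q}|A|.
\end{aligned}\tag{4}$$
By Step 2, both left sides are at least $\sqrt{N/3}\,|A|$. Therefore
$$\sqrt{N/3}\le KN^{\min(1/p,\,1/q)}\qquad\text{for every }N.$$
This forces $p=2$. ∎

**Corollary.** *Theorem 1 remains true for $\lambda_n\in\mathbb C^d$, where the exponentials $u_n$ are assumed to belong to $L^p(\Omega)$.*

*Proof.* Formulas (3) and (4) and the bound $m_{ii}\ge|A|$ still hold. By (3), $m_{ij}$ is a sum of nonnegative geometric progressions in $j$, so it is convex in $j$.

Take $N=2c-1$. By convexity, the middle row has sum at least $Nm_{cc}\ge N|A|$. Also $m_{i1}+m_{iN}\ge m_{ii}\ge|A|$ for each $i$, so the first or the last column has sum at least $N|A|/2$. Letting $N\to\infty$ in (4) again gives $p=2$. ∎

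## 3. An explicit frame of unimodular functions

The probability space $(\Omega,dx/|\Omega|)$ is isomorphic to $[0,1]$; see [6, §41]. Except in the smoothing step, we may therefore work on $[0,1]$. The letter $C$ denotes constants depending only on $p$.

Let $(r_j)_{j\ge1}$ be the Rademacher functions. Let $(h_k)_{k\ge1}$ be the Haar system, including the constant function, scaled to take values in $\{0,\pm1\}$. Let $(h_k^*)$ be its biorthogonal functionals. As in [7], we use two classical facts, valid for $1<p<\infty$ [1, Sections 6.1 and 6.2].

- The Haar system is an unconditional basis of $L^p[0,1]$. In particular, $\|\sum t_kc_kh_k\|_p\le C\|\sum c_kh_k\|_p$ whenever $|t_k|\le1$.
- Khintchine's inequality: $\|\sum a_jr_j\|_p\le C\|a\|_{\ell^2}$.

**Proof of Theorem 2.** Choose finite sets $J_k\subset\mathbb N$ of sizes $N_k\ge4^k\|h_k^*\|^2$. The frame consists of consecutive blocks, the $k$-th block being the $2N_k$ pairs
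$$\Big(h_k\pm(1-h_k^2)\,r_j,\ \ \frac{h_k^*}{2N_k}\Big),\qquad j\in J_k.\tag{5}$$
Each function in (5) is $\pm1$-valued a.e.

Fix $f\in L^p$ and put $c_k=h_k^*(f)$. The terms of the expansion of $f$ in block $k$ add up to exactly $c_kh_k$. So if the expansion converges unconditionally, its sum is $f$.

Any finite sum of terms with distinct indices from the blocks $k>m$ has the form
$$\sum_{k>m}t_kc_kh_k+\sum_{k>m}\frac{c_k}{N_k}(1-h_k^2)\sum_{j\in J_k}\theta_{kj}r_j,\qquad |t_k|,\,|\theta_{kj}|\le1.\tag{6}$$
The first sum has norm at most $C\|\sum_{k>m}c_kh_k\|_p$. The second has norm at most
$$C\sum_{k>m}|c_k|N_k^{-1/2}\le C2^{-m}\|f\|_p.$$
Both bounds tend to $0$ as $m\to\infty$. This is the Cauchy criterion for unconditional convergence, so the $\pm1$-valued case is proved.

*Smoothing, as in [7].* Let $(g_n,g_n^*)$ be a $\pm1$-valued unconditional Schauder frame of $L^p(\Omega)$. Approximate the indicator of $\{g_n=-1\}$ in $L^p(\Omega)$ by a smooth real function $v_n$ on $\mathbb R^d$. Do this so closely that $\varphi_n=e^{i\pi v_n}$ satisfies
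$$\sum_n\|g_n^*\|\,\|\varphi_n-g_n\|_p<1.$$
Then $Sf=\sum_n g_n^*(f)\varphi_n$ converges unconditionally and $\|S-I\|<1$. Hence $(\varphi_n,\,g_n^*\circ S^{-1})$ is an unconditional Schauder frame. ∎

## 4. Seminormalized functionals

Here we also use the classical type and cotype inequalities [1, Theorem 6.2.14]. For $1\le p\le2$ and finitely many $f_j\in L^p$,
$$C^{-1}\Big(\sum_j\|f_j\|_p^2\Big)^{1/2}\le\mathbb E\Big\|\sum_j\varepsilon_jf_j\Big\|_p\le C\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.\tag{7}$$

**Proof of Theorem 3 for $1<p\le2$.** Put $\alpha_k=\|h_k\|_p\le1$, so that $\|h_k^*\|=1/\alpha_k$. By (7) and the unconditionality of the Haar system,
$$C^{-1}\|(\alpha_kc_k)\|_{\ell^2}\le\Big\|\sum_kc_kh_k\Big\|_p\le C\|(\alpha_kc_k)\|_{\ell^p}.\tag{8}$$

We use the system (5), now with $N_k=\lceil\alpha_k^{-2}\rceil$, so that $1\le\alpha_k^2N_k\le2$. Choose the sets $J_k$ pairwise disjoint, and so far out that $h_k$ is a function of $r_1,\dots,r_{j-1}$ for each $j\in J_k$. The functions
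$$y_j=(1-h_k^2)\,r_j\qquad(k\ge1,\ j\in J_k)$$
are then orthogonal and bounded by $1$. Hence $\|\sum b_jy_j\|_p\le\|b\|_{\ell^2}$.

The second sum in (6) therefore has norm at most
$$\Big(\sum_{k>m}|c_k|^2/N_k\Big)^{1/2}\le\Big(\sum_{k>m}\alpha_k^2|c_k|^2\Big)^{1/2},$$
which tends to $0$ by (8). So (5) is again an unconditional Schauder frame. Enumerate it as $(g_n,g_n^*)$, and note that $\|g_n^*\|\le1/2$.

Let $a=(a_n)$ be finitely supported, and let $a^{(k)}$ be its restriction to block $k$. The coefficient of $h_k$ contributed by that block satisfies
$$\alpha_k\Big|\sum_na_n^{(k)}\Big|\le\alpha_k\sqrt{2N_k}\,\|a^{(k)}\|_{\ell^2}\le2\|a^{(k)}\|_{\ell^p}.$$
Using (8) for the Haar part of $\sum a_ng_n$ and orthogonality for the $y_j$ part, we get
$$\Big\|\sum_na_ng_n\Big\|_p\le C\|a\|_{\ell^p}.\tag{9}$$

We now add $\ell^p$-coordinate functionals to the $g_n^*$, an idea from [2]. Take disjoint intervals $D_n\subset[0,1]$ of positive length and let $\psi_n(f)=|D_n|^{-1/q}\int_{D_n}f$. Then $\|\psi_n\|=1$ and $\sum_n|\psi_n(f)|^p\le\|f\|_p^p$. By (9), the series $\sum_n\psi_n(f)g_n$ converges unconditionally.

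Replace each pair $(g_n,g_n^*)$ by the two pairs
$$\big(g_n,\ \tfrac12g_n^*+\psi_n\big),\qquad\big(g_n,\ \tfrac12g_n^*-\psi_n\big).$$
The added terms cancel, so this is an unconditional Schauder frame. Its functionals have norms in $[3/4,5/4]$. The smoothing step preserves seminormalization, because $S$ is invertible. ∎

**Proof of Theorem 3 for $p>2$, following [7].** Suppose that $|g_n|\le M$, $\|g_n\|_p\ge\delta$ and $\|g_n^*\|\ge\delta$, where $\delta>0$. Then $\|g_n\|_2^2\ge\delta^pM^{2-p}$.

Inequality (2) holds for every unconditional Schauder frame. By duality it gives, for all finite sums and all signs,
$$\Big\|\sum_n\pm g_n^*(f)g_n\Big\|_p\le K\|f\|_p,\qquad\Big\|\sum_n\pm\Big(\int g_nh\Big)g_n^*\Big\|_q\le K\|h\|_q.$$
In the first inequality, replace the left side by the smaller $L^2$ norm. Average both inequalities over the signs, using (7) in $L^2$ and in $L^q$. For some constant $K'$ we obtain
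$$\|(g_n^*(f))_n\|_{\ell^2}\le K'\|f\|_p,\qquad\Big\|\Big(\int g_nh\Big)_n\Big\|_{\ell^2}\le K'\|h\|_q.$$
The second estimate, the left side of (2) and the Cauchy–Schwarz inequality give $\|f\|_p\le K'\|(g_n^*(f))_n\|_{\ell^2}$. Thus $L^p[0,1]$ embeds isomorphically in $\ell^2$. This is impossible, since $L^p[0,1]$ is not isomorphic to a Hilbert space for $p\ne2$. ∎

## References

1. F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, 2nd ed., Springer, 2016.
2. M. Berasategui and D. Carando, Unconditional Schauder frames of translates in $L_p(\mathbb R^d)$, *Israel J. Math.* 238 (2020), 687–713.
3. D. E. Dutkay and C.-K. Lai, Uniformity of measures with Fourier frames, *Adv. Math.* 252 (2014), 684–707.
4. D. Freeman, E. Odell, Th. Schlumprecht and A. Zsák, Unconditional structures of translates for $L_p(\mathbb R^d)$, *Israel J. Math.* 203 (2014), 189–209.
5. V. F. Gaposhkin, On unconditional bases in $L^p$ ($p>1$) spaces, *Uspekhi Mat. Nauk* 13:4 (1958), 179–184.
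6. P. R. Halmos, *Measure Theory*, Van Nostrand, 1950.
7. N. Lev and A. Tselishchev, Unconditional Schauder frames of exponentials and of uniformly bounded functions in $L^p$ spaces, arXiv:2505.02782.
8. N. Lev and A. Tselishchev, There are no unconditional Schauder frames of exponentials in $L^p$ spaces, $p\ne2$, arXiv:2610.14842.
9. W. Orlicz, Über unbedingte Konvergenz in Funktionenräumen (I), *Studia Math.* 4 (1933), 33–37.

*Note on related ideas.* Comparing a set with its translates is a familiar device in the $L^2$ theory of Fourier frames; see for example [3]. Translations also appear in [8, Lemma 5.1], where they are used to build the extension operator. Averaging over random signs is used in both [7] and [8], with the signs attached to the frequencies. In Section 2 the signs are attached to the translates instead, and this is what removes the need for information about the frequencies.
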